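\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bp}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Schoenberg's theorem in fixed dimension\\ on the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schoenberg and Rudin showed that an entrywise map preserves positive
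semidefiniteness in all dimensions only when it is a power series with
non-negative coefficients. In a fixed dimension, the preservers were recently
described for matrices with positive entries, but that description does not
reach entries of both signs. We obtain a complete description on the two-sided
domain $(-\rho,\rho)$, for every $d$ and with no regularity assumption, for the
$2^d\times2^d$ matrices given by positive definite functions on the cube
$\{\pm1\}^d$. The same functions preserve a larger cone, of full dimension.
Only $d$ derivatives are involved. The proof splits any matrix in this cone
into a rank-one matrix and pieces supported on half of the cube. Consequences
include
(a) sharp linear matrix inequalities for Hadamard powers,
(b) the exact exponents for which real Walsh polynomials have the
Hardy--Littlewood majorant property, and
(c) a classification in several variables.
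For positive entries we also treat finite vector spaces and all cometric
association schemes.
\end{abstract}

\section{Introduction and main result}

A function applied to each entry of a positive semidefinite matrix will
usually destroy its positivity. The functions that never do so arise in metric
geometry \cite{Schoenberg}, in harmonic analysis \cite{Herz,Rudin}, and in the
regularization of correlation matrices. This paper classifies them, in each
fixed dimension and for entries of either sign, when the matrices carry the
symmetry of a discrete cube.

For $I\subset\C$, write $\bp_N(I)$ for the set of positive semidefinite
$N\times N$ matrices with entries in $I$. If $f:I\to\C$ and $A=(a_{jk})$ has
entries in $I$, then $f[A]:=(f(a_{jk}))$. We say that $f[-]$ \emph{preserves
positivity} on a set of matrices if $f[A]$ is positive semidefinite for every
$A$ in that set. The entrywise product is denoted by $\circ$, and
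$0<\rho\le\infty$ throughout. When the dimension is unrestricted, the answer
is classical.

\begin{theorem}[Schoenberg \cite{Schoenberg}, Rudin \cite{Rudin}]\label{Tsr}
Let $I=(-\rho,\rho)$ and $f:I\to\R$. Then $f[-]$ preserves positivity on
$\bp_N(I)$ for all $N$ if and only if $f(x)=\sum_{j\ge0}c_jx^j$ on $I$, with
every $c_j\ge0$.
\end{theorem}

Far more functions are admissible once $N$ is fixed. Horn and Loewner
\cite{Horn} showed that a smooth preserver of $\bp_N((0,\rho))$ has
non-negative derivatives of orders $0,\dots,N-1$. FitzGerald and Horn
\cite{FH} proved that the non-integer powers preserving $\bp_N((0,\infty))$
are those of exponent greater than $N-2$; the even and odd powers on $\R$ have
the same threshold \cite{BE,GKR1,Hiai}. Belton, Guillot, Khare and Putinar
\cite{BGKP1,BGKP2} found the exact range of $c'$ for which
$c_0+\dots+c_{N-1}z^{N-1}+c'z^M$ is a preserver, and Khare and Tao \cite{KT}
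extended this to arbitrary exponents on $(0,\rho)$. The problem for positive
entries has now been solved.

\begin{theorem}[Bouthat--Guillot \cite{BG}]\label{Tbg}
A function $f\in C^{2N-2}((0,\rho))$ preserves positivity on $\bp_N((0,\rho))$
if and only if $f^{(k)}\ge0$ for $0\le k\le N-1$ and the matrix
$\bigl((x\frac{d}{dx})^{j+k}f(x)\bigr)_{j,k=0}^{N-1}$ is positive semidefinite
for all $x\in(0,\rho)$.
\end{theorem}

The proof of Theorem~\ref{Tbg} rests on the substitution $x=e^t$, so it does
not apply on the two-sided interval of Theorem~\ref{Tsr}. There, even the
possible signs of the Taylor coefficients behave irregularly \cite{KT}.

Rudin \cite{Rudin} and Herz \cite{Herz} approached Theorem~\ref{Tsr} through
groups, asking which $f$ send every positive definite function $\phi$ on an
infinite abelian group to a positive definite function $f\circ\phi$. In that
formulation, fixing the dimension means taking the group to be finite. We
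solve the resulting problem for the cube
\[
G_d:=\{\pm1\}^d,\qquad N:=2^d,
\]
with coordinatewise multiplication. Its characters are
$\chi_S(g):=\prod_{i\in S}g_i$, for $S\subset\{1,\dots,d\}$. Functions on
$G_d$ are regarded as column vectors, and for $\phi:G_d\to\R$ we put
\begin{equation}\label{Edyadic}
\widehat\phi(S):=2^{-d}\sum_{g}\phi(g)\chi_S(g),\qquad
A_\phi:=\bigl(\phi(gg')\bigr)_{g,g'\in G_d}
=\sum_S\widehat\phi(S)\,\chi_S\chi_S^T .
\end{equation}
Thus $A_\phi$ is positive semidefinite exactly when $\widehat\phi\ge0$, in
which case $\phi$ is called \emph{positive definite}. Note that
$f[A_\phi]=A_{f\circ\phi}$. Three cones will be used.
\begin{itemize}
\item $\cD_d$ is the cone of \emph{dyadic} matrices $A_\phi$ with $\phi$
positive definite. These are the covariance matrices of stationary random
fields on the cube.
\item $\cL_d$ consists of the $A_\phi$ with
$\phi(g)=t_0+t_1g_1+\dots+t_dg_d$ and all $t_i\ge0$. Such matrices have rank
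at most $d+1$.
\item $\cC_d$ is the convex cone generated by the matrices $vv^T$, where $v$
is a \emph{signed coset}: $v=\pm\chi_S\mathbf 1_K$, with $K$ a coset of a
subgroup of $G_d$.
\end{itemize}
By \eqref{Edyadic}, $\cL_d\subset\cD_d\subset\cC_d\subset\bp_N(\R)$. Any one
or two points of $G_d$ form a coset, so $\cC_d$ contains all diagonally
dominant matrices in $\bp_N(\R)$, and hence has full dimension. We write
$\cC_d(I)$, and so on, for the members with entries in $I$. Our main result is
the following.

\begin{theorem}\label{Tmain}
Let $d\ge2$ and $I=(-\rho,\rho)$. The following are equivalent for an
arbitrary function $f:I\to\R$.
\begin{enumerate}
\item[(1)] $f[-]$ maps $\cC_d(I)$ into $\cC_d$.
\item[(2)] $f[-]$ preserves positivity on $\cD_d(I)$.
\item[(3)] There are $c_0,\dots,c_{d-2}\ge0$ and a measurable function
$h:I\to\R$ such that
\begin{gather}
f(x)=\sum_{j=0}^{d-2}c_jx^j+\int_0^x\frac{(x-y)^{d-2}}{(d-2)!}\,h(y)\,dy
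\qquad(x\in I),\label{Erep}\\
|h(y)|\le h(x)\qquad\text{whenever }|y|\le x<\rho.\label{Edom}
\end{gather}
\item[(4)] $f[-]$ preserves positivity on $\cL_d(I)$.
\end{enumerate}
If $f\in C^d(I)$, these conditions hold if and only if
\begin{equation}\label{Esmooth}
f^{(j)}(0)\ge0\quad(0\le j\le d-2),\qquad
f^{(d-1)}(x)\ge|f^{(d-1)}(-x)|,\quad f^{(d)}(x)\ge0\quad(0\le x<\rho).
\end{equation}
\end{theorem}

Formula \eqref{Erep} is the power series of Theorem~\ref{Tsr}, cut off after
$d-1$ terms, together with an exact description of the remainders that can
occur. The number of derivatives involved is $\log_2N$, against $2N-2$ in
Theorem~\ref{Tbg}. On the negative half-line, $h$ may oscillate arbitrarily
within the bound \eqref{Edom}. As far as we know, this is the first
classification of all entrywise preservers on a two-sided interval that holds
in each of an unbounded sequence of dimensions, for a class of matrices rich
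enough to give back Theorem~\ref{Tsr} (see Remark~\ref{Rlimit}).

\begin{remark}
Theorem~\ref{Tmain} does not classify the preservers of the whole cone
$\bp_N((-\rho,\rho))$, and we do not solve that problem. Its conditions are
necessary for such preservers, but not sufficient. Our question also differs
from the discrete Schoenberg theory of Damase and Pascoe \cite{DP}, which
concerns positive definite functions on homogeneous spaces and partially
defined matrices.
\end{remark}

\section{Proof of the main result}

Sufficiency is proved by integrating $f'$ along a segment of matrices, a
method due to FitzGerald and Horn \cite{FH}. Their segment is obtained from a
Schur complement, and each derivative removes one row and column. The next
lemma supplies a segment along which each derivative removes half of them.

Call a signed coset \emph{proper} if its support is not all of $G_d$. The
support then lies in a coset $K$ of a subgroup of index two. We identify such
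a $K$ with $G_{d-1}$ by a translation followed by a group isomorphism.

\begin{lemma}\label{Lcone}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] The cone $\cC_d$ is closed, and is stable under entrywise products.
\item[(b)] Let $K$ be a coset of a subgroup of index two. Restriction to
$K\times K$ maps $\cC_d$ into $\cC_{d-1}$, and extension by zero maps
$\cC_{d-1}$ into $\cC_d$.
\item[(c)] Every $A\in\cC_d$ can be written as
\begin{equation}\label{Esplit}
A=x\,\chi\chi^T+\sum_vt_v\,vv^T,
\end{equation}
where $\chi$ is a single character, the sum runs over proper signed cosets,
and $x,t_v\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone is finitely generated, hence closed. A non-empty intersection of
cosets is a coset, so the pointwise product of two signed cosets is a signed
coset or zero. This gives (a). It also gives (b), since a translate of a
character is $\pm$ that character, and the characters of a subgroup are the
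restrictions of those of $G_d$.

For (c), write $A$ as a non-negative combination of generators. Suppose that
two distinct characters $\chi,\chi'$ occur with positive weights. The set
$H:=\{g:\chi(g)=\chi'(g)\}$ is a subgroup of index two. Therefore
\[
v_+:=\tfrac12(\chi+\chi')=\chi\mathbf 1_H,\qquad
v_-:=\tfrac12(\chi-\chi')=\chi\mathbf 1_{G_d\setminus H}
\]
are proper signed cosets, and
\[
\chi\chi^T+\chi'\chi'^{\,T}=2v_+v_+^T+2v_-v_-^T .
\]
Multiplying this identity by the smaller of the two weights, we eliminate one
of $\chi,\chi'$ from the combination. Repeat until at most one character is
left.
\end{proof}

We record the way in which Lemma~\ref{Lcone} is applied. Suppose that $v$ is a
proper signed coset, supported in a coset $K$ of index two. For any real
matrix $C$ indexed by $G_d$,
\begin{equation}\label{Ehalf}
C|_{K\times K}\in\cC_{d-1}\quad\Longrightarrow\quad vv^T\circ C\in\cC_d .
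\end{equation}
Indeed, the product is unchanged if $C$ is replaced by the extension by zero
of $C|_{K\times K}$, so parts (a) and (b) apply.

Let $\cF_1$ be the set of measurable $h:I\to\R$ satisfying \eqref{Edom}. For
$d\ge2$, let $\cF_d$ consist of the functions
\begin{equation}\label{Eclass}
f(x)=c+\int_0^xk(y)\,dy,\qquad c\ge0,\quad k\in\cF_{d-1}.
\end{equation}
By the formula for repeated integration, condition (3) of Theorem~\ref{Tmain}
says that $f\in\cF_d$. By induction, every $f\in\cF_d$ is locally bounded and
satisfies $f(x)\ge|f(-x)|$ for $0\le x<\rho$.

\begin{proposition}\label{Psuff}
If $d\ge1$ and $f\in\cF_d$, then $f[-]$ maps $\cC_d(I)$ into $\cC_d$.
\end{proposition}

\begin{proof}
The cone $\cC_1$ consists of the real symmetric $2\times2$ matrices with
$|a_{12}|\le\min(a_{11},a_{22})$. So the case $d=1$ is immediate from
\eqref{Edom}.

Let $d\ge2$, write $f$ as in \eqref{Eclass}, and write $A\in\cC_d(I)$ as in
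\eqref{Esplit}. For $0\le u\le1$ set
\[
A_u:=x\,\chi\chi^T+u\sum_vt_v\,vv^T\in\cC_d .
\]
Both $A_u$ and $A-A_u$ are positive semidefinite. Hence no entry of $A_u$
exceeds the largest diagonal entry of $A$ in modulus, and $A_u\in\cC_d(I)$.
Each entry of $A_u$ is an affine function of $u$, so \eqref{Eclass} gives
\begin{equation}\label{Esegment}
f[A]=f[x\,\chi\chi^T]+\sum_vt_v\int_0^1vv^T\circ k[A_u]\,du .
\end{equation}
The first term equals
\[
\frac{f(x)+f(-x)}2\,\chi_\emptyset\chi_\emptyset^T
+\frac{f(x)-f(-x)}2\,\chi\chi^T ,
\]
which lies in $\cC_d$ because $f(x)\ge|f(-x)|$. Next, let $K$ be a coset of
index two containing the support of $v$. The restriction of $A_u$ to
$K\times K$ lies in $\cC_{d-1}(I)$, so that of $k[A_u]$ lies in $\cC_{d-1}$ by
the induction hypothesis. By \eqref{Ehalf}, every integrand in
\eqref{Esegment} takes its values in the closed convex cone $\cC_d$. Therefore
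$f[A]\in\cC_d$.
\end{proof}

For the converse, we use the classical observation that doubling the size of a
test matrix yields information on a difference quotient; compare
\cite{CR,Hiai}. On the cube, doubling costs one coordinate, which is exactly
what a derivative gains in Proposition~\ref{Psuff}. Put
\[
\delta_tf(x):=\frac{f(x+t)-f(x-t)}{2t}\qquad(0<t<\rho,\ |x|<\rho-t).
\]

\begin{lemma}\label{Ldescent}
Let $d\ge1$, and suppose that $f[-]$ preserves positivity on $\cL_d(I)$.
\begin{enumerate}
\item[(a)] $|f(y)|\le f(x)$ whenever $|y|\le x<\rho$.
\item[(b)] If $d\ge2$, then $(\delta_tf)[-]$ preserves positivity on
$\cL_{d-1}((-\rho+t,\rho-t))$.
\item[(c)] If $d\ge2$ and $0<r<r'<\rho$, then $f$ is Lipschitz on $[-r,r]$
with constant $4f(r')/(r'-r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\phi(g)=\frac{x+y}2+\frac{x-y}2g_1$. Two of the Fourier
coefficients of $f\circ\phi$ are $\frac12(f(x)\pm f(y))$.

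For (b), let $\phi=t_0+t_1g_1+\dots+t_{d-1}g_{d-1}$, with $t_i\ge0$ and
$\sum_it_i<\rho-t$. If $S\subset\{1,\dots,d-1\}$, then summing first over
$g_d$ shows that
\begin{equation}\label{Edouble}
\bigl(f\circ(\phi+tg_d)\bigr)^{\wedge}(S\cup\{d\})
=t\,\bigl((\delta_tf)\circ\phi\bigr)^{\wedge}(S),
\end{equation}
and the left-hand side is non-negative.

For (c), let $|y|\le r$ and $0<t\le(r'-r)/2$. Put
$L:=\lfloor(r'-r)/(2t)\rfloor$, so that $2tL\ge(r'-r)/2$. By (b), part (a)
applies to $\delta_tf$, and gives $|\delta_tf(y)|\le\delta_tf(r+2lt)$ for
$0\le l<L$. The sum over $l$ telescopes, so by (a),
\[
2tL\,|\delta_tf(y)|\le f(r+(2L-1)t)-f(r-t)\le2f(r').
\]
Hence $|\delta_tf(y)|\le4f(r')/(r'-r)$. Dividing any subinterval of $[-r,r]$
into short pieces proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Proposition~\ref{Psuff} shows that $(3)\Rightarrow(1)$, and
$(1)\Rightarrow(2)\Rightarrow(4)$ by the inclusions among the cones. We prove
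that (4) implies $f\in\cF_d$, by induction on $d\ge2$. By
Lemma~\ref{Ldescent}, $f(0)\ge0$ and $f$ is locally Lipschitz. So it suffices
to find $k\in\cF_{d-1}$ equal to $f'$ almost everywhere.

Let $d=2$, and let $E$ be the set of full measure on which $f$ is
differentiable. Apply Lemma~\ref{Ldescent}(a) to $\delta_tf$ and let
$t\to0^+$. This gives $|f'(y)|\le f'(x)$ for $x,y\in E$ with $|y|\le x$.
Define
\[
k(x):=\begin{cases}
\inf\{f'(x'):x'\in E,\ x'\ge x\}&\text{if }x\ge0,\\
f'(x)&\text{if }x<0,\ x\in E,\\
0&\text{if }x<0,\ x\notin E.
\end{cases}
\]
Then $k=f'$ on $E$, and $k\in\cF_1$.

Let $d\ge3$. As $f$ is locally Lipschitz, the functions $\delta_tf$ are
uniformly bounded on each compact subset of $I$ for small $t$. Since
$d-1\ge2$, Lemma~\ref{Ldescent}(c) applies to them, so they are also uniformly
Lipschitz on such sets. By the Arzel\`a--Ascoli theorem, along some sequence
$t\to0^+$ they converge locally uniformly to a continuous function $k$ on $I$.
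This function equals $f'$ wherever $f$ is differentiable. By
Lemma~\ref{Ldescent}(b), $k[-]$ preserves positivity on $\cL_{d-1}(I)$. Hence
$k\in\cF_{d-1}$ by the induction hypothesis.

Finally, if $f\in C^d(I)$, then \eqref{Erep} holds precisely when
$c_j=f^{(j)}(0)/j!$ and $h=f^{(d-1)}$ almost everywhere. For the continuous
function $f^{(d-1)}$, condition \eqref{Edom} says that it is non-decreasing on
$[0,\rho)$ and that $f^{(d-1)}(x)\ge|f^{(d-1)}(-x)|$ there. This is
\eqref{Esmooth}.
\end{proof}

\begin{remark}\label{Rlimit}
The remainder in \eqref{Erep} can be written as
\[
R_d(x)=\frac{x^{d-1}}{(d-2)!}\int_0^1(1-u)^{d-2}h(ux)\,du .
\]
So \eqref{Edom} gives the bound
\[
|R_d(y)|\le(|y|/x)^{d-1}R_d(x)\le(|y|/x)^{d-1}f(x)\qquad(|y|<x<\rho).
\]
If $f$ satisfies (4) for every $d$, the right-hand side tends to $0$ as
$d\to\infty$. This proves the difficult half of Theorem~\ref{Tsr}, with no
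continuity hypothesis.
\end{remark}

\section{Consequences of the main theorem}

The criterion of Theorem~\ref{Tmain} is easy to check for a given function. We
apply it to polynomials and to powers, and then carry the argument over to
several variables.

\subsection{Linear matrix inequalities for Hadamard powers}

On $\bp_N$, at least $N$ lower Hadamard powers are needed to dominate a given
one \cite{BGKP1,BGKP2}. On $\cC_d$, one or two are enough, and the best
constants are binomial coefficients.

\begin{theorem}
Let $M>d\ge2$, let $\rho<\infty$, and let
$f(x)=\sum_{j=0}^dc_jx^j-x^M$ have real coefficients. Then $f[-]$ preserves
positivity on $\cC_d((-\rho,\rho))$, or equivalently on $\cD_d((-\rho,\rho))$,
if and only if
\[
c_0,\dots,c_{d-2}\ge0,\qquad
c_{d-1}\ge\varepsilon\binom M{d-1}\rho^{M-d+1},\qquad
c_d\ge\binom Md\rho^{M-d},
\]
where $\varepsilon=0$ if $M-d$ is even and $\varepsilon=1$ otherwise. In
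particular, in the Loewner ordering,
\[
A^{\circ M}\le\binom Md\rho^{M-d}A^{\circ d}
+\varepsilon\binom M{d-1}\rho^{M-d+1}A^{\circ(d-1)}
\qquad\text{for all }A\in\cC_d((-\rho,\rho)),
\]
and neither coefficient can be decreased.
\end{theorem}

\begin{proof}
We check \eqref{Esmooth}. Its first condition is $c_0,\dots,c_{d-2}\ge0$, and
its last is the stated bound on $c_d$. The middle condition says that the even
and odd parts of
\[
\frac{f^{(d-1)}(x)}{(d-1)!}=c_{d-1}+d\,c_dx-\binom M{d-1}x^{M-d+1}
\]
are non-negative on $[0,\rho)$. For the odd part this follows from the bound
on $c_d$. For the even part it is the bound on $c_{d-1}$.
\end{proof}

\subsection{Critical exponents and the majorant property}

For $\alpha>0$, let $e_\alpha(x):=|x|^\alpha$ and
$o_\alpha(x):=\sgn(x)|x|^\alpha$. Their critical exponent on $\bp_N(\R)$ is
$N-2=2^d-2$. On the cube it is exponentially smaller.

\begin{theorem}\label{Tpowers}
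Let $d\ge2$ and $\alpha>0$. Then $e_\alpha[-]$ preserves positivity on
$\cC_d$, or equivalently on $\cD_d$, if and only if $\alpha$ is an even
integer or $\alpha\ge d-1$. The same holds for $o_\alpha$, with ``odd'' in
place of ``even''.
\end{theorem}

\begin{proof}
Monomials are preservers by the Schur product theorem. If $\alpha\ge d-1$,
then \eqref{Erep} holds with all $c_j=0$ and
\[
h(y)=\pm\,\alpha(\alpha-1)\cdots(\alpha-d+2)\,|y|^{\alpha-d+1},
\]
where $0^0:=1$ and the sign is $+$ for $y\ge0$. This $h$ satisfies
\eqref{Edom}. Conversely, by \eqref{Erep} any preserver equals a polynomial
plus $O(|x|^{d-1})$ near $0$. For $e_\alpha$ or $o_\alpha$ with $\alpha<d-1$,
this forces $\alpha$ to be an integer and the function to be $x^\alpha$.
\end{proof}

Hardy and Littlewood \cite{HL} asked whether the $L^p$ norm of a trigonometric
polynomial can decrease when its coefficients are replaced by upper bounds for
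their moduli. On the circle it cannot if $p$ is an even integer, while for
every other finite $p>2$ it can, by an unbounded factor \cite{GR,MS}. For real
Walsh polynomials in $d$ variables, Theorem~\ref{Tpowers} locates the exact
transition. Below, $\|\cdot\|_p$ refers to the uniform probability measure on
$G_d$.

\begin{theorem}
Let $d\ge2$ and $0<p<\infty$. The inequality
\begin{equation}\label{Emaj}
\Bigl\|\sum_Sa_S\chi_S\Bigr\|_p\le\Bigl\|\sum_Sb_S\chi_S\Bigr\|_p
\end{equation}
holds for all real coefficients with $|a_S|\le b_S$ if and only if $p$ is an
even integer or $p\ge d$.
\end{theorem}

\begin{proof}
Suppose that $p$ is even or $p\ge d$. The function
\[
\phi:=\sum_S\Bigl(\frac{b_S+a_S}2+\frac{b_S-a_S}2\,g_{d+1}\Bigr)\chi_S
\]
is positive definite on $G_{d+1}$, and so is $|\phi|^p$ by
Theorem~\ref{Tpowers}. The Fourier coefficient of $|\phi|^p$ at $\{d+1\}$ is
\[
\tfrac12\Bigl(\bigl\|\textstyle\sum_Sb_S\chi_S\bigr\|_p^p
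-\bigl\|\sum_Sa_S\chi_S\bigr\|_p^p\Bigr),
\]
which proves \eqref{Emaj}.

Conversely, suppose that \eqref{Emaj} always holds. The function
$1+g_1+g_2-g_1g_2$ has norm $2$, and its majorant $(1+g_1)(1+g_2)$ has norm
$4^{1-1/p}$. Hence $p\ge2$. For $\phi=\sum_Sb_S\chi_S$ with all $b_S\ge0$, the
quantity $\|\phi\|_p^p$ is non-decreasing in each $b_S$, and its derivative
with respect to $b_S$ is $p\,(o_{p-1}\circ\phi)^\wedge(S)$. So $o_{p-1}[-]$
preserves positivity on $\cD_d$. By Theorem~\ref{Tpowers}, either $p-1$ is odd
or $p-1\ge d-1$.
\end{proof}

\subsection{Functions of several variables}

FitzGerald, Micchelli and Pinkus \cite{FMP} extended Theorem~\ref{Tsr} to
functions of $m$ variables, acting entrywise on $m$-tuples of matrices. On the
cube, the fixed-dimension version of their theorem is a finite list of
pointwise inequalities. For $\sigma\in\{\pm1\}^m$ and $x\in\R^m$, write
$\sigma x$ for the coordinatewise product.

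\begin{theorem}
Let $d\ge0$, $I=(-\rho,\rho)$ and $f\in C^d(I^m)$. The following are
equivalent.
\begin{enumerate}
\item[(1)] $f[-]$ maps $\cC_d(I)^m$ into $\cC_d$.
\item[(2)] $f[-]$ preserves positivity on $\cD_d(I)^m$.
\item[(3)] For every multi-index $\gamma$ with $|\gamma|\le d$, every subgroup
$H\subset\{\pm1\}^m$ of order at most $2^{d-|\gamma|}$, and every character
$\eta$ of $H$,
\[
\sum_{\sigma\in H}\eta(\sigma)\,(\partial^\gamma f)(\sigma x)\ge0
\qquad\text{for all }x\in[0,\rho)^m .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\chi_1,\dots,\chi_m$ be characters of $G_d$, and let $H$ be the image of
the homomorphism $(\chi_1,\dots,\chi_m):G_d\to\{\pm1\}^m$. Every subgroup of
order at most $2^d$ arises in this way. For $x\in[0,\rho)^m$, the matrix
\begin{equation}\label{Eterminal}
f[x_1\chi_1\chi_1^T,\dots,x_m\chi_m\chi_m^T]
\end{equation}
is $A_\phi$, where $\phi$ is the pullback to $G_d$ of the function
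$\sigma\mapsto f(\sigma x)$ on $H$. So the inequalities in (3) with $\gamma=0$
say exactly that all the matrices \eqref{Eterminal} lie in $\cD_d$. This
settles the case $d=0$, and we proceed by induction.

Clearly $(1)\Rightarrow(2)$. Assume (2); this gives the inequalities with
$\gamma=0$. Apply \eqref{Edouble} in the $i$th variable and let $t\to0^+$.
This shows that $\partial_if$ satisfies (2) with $d-1$ in place of $d$, and
the induction hypothesis gives the rest of (3).

Assume (3). Decompose each matrix $A^{(i)}\in\cC_d(I)$ as in \eqref{Esplit},
with weights $x_i$ and $t_{i,v}$, and form the segments $A^{(i)}_u$ as in
Proposition~\ref{Psuff}. Then $f[A^{(1)},\dots,A^{(m)}]$ is the sum of
\eqref{Eterminal} and
\[
\sum_{i=1}^m\sum_vt_{i,v}\int_0^1
vv^T\circ(\partial_if)[A_u^{(1)},\dots,A_u^{(m)}]\,du .
\]
Each $\partial_if$ satisfies (3) with $d-1$ in place of $d$. By the induction
hypothesis, Lemma~\ref{Lcone}(b) and \eqref{Ehalf}, every integrand lies in
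$\cC_d$. This proves (1).
\end{proof}

\section{Positive entries, and other finite homogeneous spaces}

We close with the one-sided problem, where the cube can be replaced by many
other spaces. In each of them, the Horn--Loewner inequalities of a suitable
order turn out to be sufficient as well as necessary.

Recall that the Bose--Mesner algebra of a \emph{symmetric association scheme}
with $d$ classes on a finite set $X$ is a $(d+1)$-dimensional space $\cB$ of
real symmetric matrices indexed by $X$. It contains the identity and the
all-ones matrix $J$, and is closed under both the usual and the entrywise
product. It has a basis of zero-one matrices with sum $J$, and a basis of
mutually orthogonal projections $E_0=J/|X|,E_1,\dots,E_d$. The scheme is
\emph{cometric} if these can be ordered so that each $E_j$ is an entrywise
polynomial of degree $j$ in $E_1$; see \cite{BI}. The Hamming, Johnson and
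Grassmann schemes are cometric. So is the algebra of real symmetric circulant
matrices of order $N$, for which $d=\lfloor N/2\rfloor$.

\begin{theorem}\label{Tone}
Let $d\ge1$, and let $\cB$ be one of the following:
\begin{enumerate}
\item[(i)] the Bose--Mesner algebra of a cometric scheme with $d$ classes;
\item[(ii)] the space of matrices $(\phi(v-w))_{v,w\in\F_q^d}$, where $\phi$
is real and $\phi(\lambda v)=\phi(v)$ for all $\lambda\in\F_q^\times$.
\end{enumerate}
A function $f\in C^d((0,\rho))$ preserves positivity on the positive
semidefinite members of $\cB$ with entries in $(0,\rho)$ if and only if
\begin{equation}\label{Ehorn}
f^{(j)}\ge0\ \text{ on }(0,\rho)\qquad(0\le j\le d).
\end{equation}
\end{theorem}

Case (i) rests on a result of Micchelli and Willoughby \cite{MW} about the
usual functional calculus. We include a short proof.

\begin{lemma}[Micchelli--Willoughby]\label{Lmw}
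Let $B$ be a symmetric matrix of order $d+1$ with non-negative entries and
spectrum in $[a,b]$. If $f\in C^d([a,b])$ and $f^{(j)}\ge0$ for $0\le j\le d$,
then $f(B)$ has non-negative entries.
\end{lemma}

\begin{proof}
Let $R(z)=(z-B)^{-1}$. Each diagonal entry $R_{kk}$ is a non-negative
combination of functions $(z-\mu)^{-1}$ with $\mu\in[a,b]$. For $l\ne k$, block
inversion gives
\[
R_{kl}=R_{kk}\sum_{m\ne k}B_{km}R'_{ml},
\]
where $R'$ is the resolvent of $B$ with row and column $k$ deleted. That
submatrix also has its spectrum in $[a,b]$. By induction on the order, $R_{kl}$
is a non-negative combination of products $\prod_{i=0}^j(z-\mu_i)^{-1}$, with
$j\le d$ and $\mu_i\in[a,b]$. By Cauchy's formula, $f(B)_{kl}$ is the same
combination of the divided differences of $f$ at $\mu_0,\dots,\mu_j$. This
holds first for polynomials, and then for $f\in C^d$ by approximation. Each of
these divided differences equals $f^{(j)}(\xi)/j!\ge0$ for some $\xi\in[a,b]$.
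\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tone}]
(i) Equip $\cB$ with the trace inner product, and let $A\in\cB$ be positive
semidefinite with entries in $(0,\rho)$. The operator $B:C\mapsto A\circ C$ on
$\cB$ is self-adjoint and is diagonal in the zero-one basis. Its eigenvalues
are the entries of $A$, and $f(B)J=f[A]$. In the orthonormal basis
$E_j/\|E_j\|$, the matrix of $B$ has non-negative entries, by the Schur product
theorem. If \eqref{Ehorn} holds, Lemma~\ref{Lmw} shows that $f[A]$ is a
non-negative combination of the $E_j$, as required.

Conversely, the cometric property makes $E_1^{\circ i}$ orthogonal to $E_j$
for $i<j$, while $\langle E_1^{\circ j},E_j\rangle$ is non-zero, hence
positive. For $a\in(0,\rho)$ and $\epsilon\to0^+$, Taylor's formula gives
\[
0\le\langle f[aJ+\epsilon E_1],E_j\rangle
=\frac{\epsilon^jf^{(j)}(a)}{j!}\langle E_1^{\circ j},E_j\rangle+o(\epsilon^j).
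\]
So $f^{(j)}(a)\ge0$ for $j\le d$.

(ii) Here the role of Lemma~\ref{Lcone}(c) is played by an expansion in
indicators of subspaces, in the manner of Fortuin and Kasteleyn \cite{FK}. The
characters indexed by the non-zero points of a line in the dual space sum to
$q\mathbf 1_H-1$, where $H$ is a hyperplane through $0$. So every positive
definite $\phi$ as in (ii) has the form
\begin{equation}\label{Ehyper}
\phi=a+\sum_Ht_H\mathbf 1_H,\qquad a\in\R,\quad t_H\ge0 .
\end{equation}

We claim that $F\circ\phi$ is positive definite whenever $\phi$ has the form
\eqref{Ehyper} and $F\in C^d(\R)$ satisfies $F^{(j)}\ge0$ on all of $\R$ for
$0\le j\le d$. This is clear for $d=0$. In general, with
$\phi_u:=a+u(\phi-a)$,
\[
F\circ\phi=F(a)+\sum_Ht_H\int_0^1\mathbf 1_H\cdot(F'\circ\phi_u)\,du .
\]
The restriction of $\phi_u$ to $H\cong\F_q^{d-1}$ again has the form
\eqref{Ehyper}, so $F'\circ\phi_u$ is positive definite on $H$ by induction.
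Its extension by zero is positive definite on $\F_q^d$, and the claim follows.

Now let $f$ satisfy \eqref{Ehorn}, and let the positive definite function
$\phi$ have minimum $m>0$ and maximum $M<\rho$. On $[m,M]$,
\[
f(x)=\sum_{j=0}^{d-1}\frac{f^{(j)}(m)}{j!}(x-m)^j
+\int_m^M\frac{(x-y)_+^{d-1}}{(d-1)!}f^{(d)}(y)\,dy .
\]
The mean of $\phi$ is at least $m$, so $\phi-m$ is positive definite, and so
are its powers. The integral defines a continuous function of $x\in\R$ whose
mollifications satisfy the hypothesis of the claim. Hence $f\circ\phi$ is
positive definite.

Conversely, take $\phi(v)=a+\epsilon\sum_i\mathbf 1_{\{v_i=0\}}$. At a
character depending on exactly $j$ coordinates, the Fourier coefficient of
$f\circ\phi$ is $q^{-j}\epsilon^jf^{(j)}(a)+o(\epsilon^j)$. This gives
\eqref{Ehorn}.
\end{proof}

As an application, consider the complex powers
$\Psi_{\alpha,\beta}(re^{i\theta}):=r^\alpha e^{i\beta\theta}$ with
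$\beta\in\Z$. Zhan asked for which $\alpha$ the function $\Psi_{\alpha,1}$
preserves $\bp_N(\C)$. Guillot, Khare and Rajaratnam \cite{GKR2} posed the
question for all $\beta$, and showed that
$\alpha\ge\max(N-2,|\beta|+2N-6)$ suffices when $N\ge3$. For circulant matrices
of odd order, the answer is as follows.

\begin{cor}
Let $N\ge3$ be odd, $\beta\in\Z$, and $\alpha>|\beta|$. Then
$\Psi_{\alpha,\beta}[-]$ preserves positivity on the circulant matrices in
$\bp_N(\C)$ if and only if $\alpha-|\beta|$ is an even integer or
$\alpha\ge|\beta|+N-3$.
\end{cor}

\begin{proof}
By conjugation we may take $\beta\ge0$. Put $d=(N-1)/2$ and
$s=(\alpha-\beta)/2>0$, so that
\[
\Psi_{\alpha,\beta}[A]=A^{\circ\beta}\circ(A\circ\overline A)^{\circ s}.
\]
If $s$ is an integer or $s\ge d-1$, then $x^s$ satisfies \eqref{Ehorn}. Apply
Theorem~\ref{Tone}(i) to the symmetric circulant
$A\circ\overline A+\epsilon J$, let $\epsilon\to0^+$, and use the Schur product
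theorem.

Otherwise, $b:=\lceil s\rceil+1$ satisfies $b\le d$ and $\binom sb<0$. Let
$\chi$ generate the dual of $\Z/N\Z$, and take the positive definite function
$\phi=1+\epsilon\chi$ with $\epsilon>0$ small. Then
\[
\Psi_{\alpha,\beta}\circ\phi
=(1+\epsilon\chi)^{s+\beta}(1+\epsilon\overline\chi)^s .
\]
Since $N-b>b$, the coefficient of $\overline\chi^{\,b}$ is
$\binom sb\epsilon^b+O(\epsilon^{b+1})$, which is negative for small
$\epsilon$.
\end{proof}

Two questions remain. On $\Z/m_1\Z\times\dots\times\Z/m_r\Z$, the test
functions $a+\epsilon\sum_i\cos(2\pi v_i/m_i)$ show that \eqref{Ehorn} is
necessary with $d=\sum_i\lfloor m_i/2\rfloor$. When $m_1\mid\dots\mid m_r$, is
it also sufficient? By Theorem~\ref{Tone}, it is for cyclic groups and for
groups of exponent $2$ or $3$. Secondly, Lemma~\ref{Lcone}(c) uses the fact
that two characters of the cube agree up to sign at every point. We do not
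know what should replace it, in the two-sided problem, on other finite groups.

\begin{thebibliography}{99}\small

\bibitem{BI} E.~Bannai and T.~Ito, \emph{Algebraic Combinatorics I:
Association Schemes}, Benjamin/Cummings, 1984.

\bibitem{BGKP1} A.~Belton, D.~Guillot, A.~Khare and M.~Putinar, Matrix
positivity preservers in fixed dimension.~I, \emph{Adv. Math.} 298 (2016),
325--368.

\bibitem{BGKP2} A.~Belton, D.~Guillot, A.~Khare and M.~Putinar, Schur
polynomials and matrix positivity preservers, arXiv:1602.04777 (2016).

\bibitem{BE} R.~Bhatia and L.~Elsner, Positivity preserving Hadamard matrix
functions, \emph{Positivity} 11 (2007), 583--588.

\bibitem{BG} L.~Bouthat and D.~Guillot, A finite-order characterization of
entrywise positivity preservers, arXiv:2608.15904 (2026).

\bibitem{CR} J.~P.~R.~Christensen and P.~Ressel, Functions operating on
positive definite matrices and a theorem of Schoenberg, \emph{Trans. Amer.
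Math. Soc.} 243 (1978), 89--95.

\bibitem{DP} S.~S.~Damase and J.~E.~Pascoe, Complete discrete
Schoenberg--Delsarte theory for homogeneous spaces, arXiv:2602.09010 (2026).

\bibitem{FH} C.~H.~FitzGerald and R.~A.~Horn, On fractional Hadamard powers of
positive definite matrices, \emph{J. Math. Anal. Appl.} 61 (1977), 633--642.

\bibitem{FMP} C.~H.~FitzGerald, C.~A.~Micchelli and A.~Pinkus, Functions that
preserve families of positive semidefinite matrices, \emph{Linear Algebra
Appl.} 221 (1995), 83--102.

\bibitem{FK} C.~M.~Fortuin and P.~W.~Kasteleyn, On the random-cluster
model.~I, \emph{Physica} 57 (1972), 536--564.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa, On the Hardy--Littlewood majorant
problem, \emph{Math. Proc. Cambridge Philos. Soc.} 137 (2004), 511--517.

\bibitem{GKR1} D.~Guillot, A.~Khare and B.~Rajaratnam, Complete
characterization of Hadamard powers preserving Loewner positivity,
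monotonicity, and convexity, \emph{J. Math. Anal. Appl.} 425 (2015), 489--507.

\bibitem{GKR2} D.~Guillot, A.~Khare and B.~Rajaratnam, On fractional Hadamard
powers of positive block matrices, arXiv:1404.6839 (2014).

\bibitem{HL} G.~H.~Hardy and J.~E.~Littlewood, Notes on the theory of series
(XIX): a problem concerning majorants of Fourier series, \emph{Quart. J.
Math.} 6 (1935), 304--315.

\bibitem{Herz} C.~S.~Herz, Fonctions op\'erant sur les fonctions
d\'efinies-positives, \emph{Ann. Inst. Fourier} 13 (1963), 161--180.

\bibitem{Hiai} F.~Hiai, Monotonicity for entrywise functions of matrices,
\emph{Linear Algebra Appl.} 431 (2009), 1125--1146.

\bibitem{Horn} R.~A.~Horn, The theory of infinitely divisible matrices and
kernels, \emph{Trans. Amer. Math. Soc.} 136 (1969), 269--286.

\bibitem{KT} A.~Khare and T.~Tao, On the sign patterns of entrywise positivity
preservers in fixed dimension, \emph{Amer. J. Math.} 143 (2021), 1863--1929.

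\bibitem{MW} C.~A.~Micchelli and R.~A.~Willoughby, On functions which preserve
the class of Stieltjes matrices, \emph{Linear Algebra Appl.} 23 (1979),
141--156.

\bibitem{MS} G.~Mockenhaupt and W.~Schlag, On the Hardy--Littlewood majorant
problem for random sets, \emph{J. Funct. Anal.} 256 (2009), 1189--1237.

\bibitem{Rudin} W.~Rudin, Positive definite sequences and absolutely monotonic
functions, \emph{Duke Math. J.} 26 (1959), 617--622.

\bibitem{Schoenberg} I.~J.~Schoenberg, Positive definite functions on spheres,
\emph{Duke Math. J.} 9 (1942), 96--108.

\end{thebibliography}

\end{document}
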